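\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cR}{\mathcal{R}}

\title{Partial Hand Proofs for the Ramsey Number $R(K_5,K_5-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by hand that $R(K_5,K_5-e)\geq 30$, and we prove by hand four of the
edge bounds used in Angeltveit's proof that equality holds. We do not obtain a
simpler proof of the upper bound $30$, which still rests on his computations.
\end{abstract}

\maketitle

\section{Introduction}
Write $R(K_s,K_t-e)$ for the least $n$ such that any graph on $n$ vertices
contains $K_s$ or has $K_t-e$ as a subgraph of its complement. Following
\cite{An26}, we abbreviate this to $R(s,t-\frac12)$, and we write
$\cR(s,t-\frac12,n)$ for the class of graphs of order $n$ with neither property.
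The survey \cite{Ra} collects what is known about such numbers.

Our subject is the following theorem.

\begin{theorem}[Exoo \cite{Ex90}, Angeltveit \cite{An26}]\label{t:known}
$R(5,4.5)=30$.
\end{theorem}

The lower bound is Exoo's. Angeltveit lowered the upper bound from Boza's
unpublished $33$ to $30$. He listed all possible neighbourhoods and
non-neighbourhoods of a vertex, discarded most pairs by an edge count, and showed
that no remaining pair can be glued together. The gluing adapts the method of
McKay and Radziszowski \cite{McRa95} and took months of CPU time. We know of no
other proof of the upper bound.

Our aim was a simpler proof of all of Theorem~\ref{t:known}, and
\textbf{we have fallen short of it}: we have no replacement for the gluing. What
we prove with no computer and no cited results is the following.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item $R(5,4.5)\geq 30$.
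\item A graph in $\cR(5,3.5,m)$ has at least $28$, $36$, $44$, $52$, $60$ edges
for $m=11$, $12$, $13$, $14$, $15$ respectively.
\end{enumerate}
\end{theorem}

For (1) we use the graph printed in graph6 format in \cite{An26}. The graph is
therefore not ours. Our contribution is a description of it that makes the
verification short. We have not compared this description with the one in
\cite{Ex90}. For $12\leq m\leq15$, the bounds in (2) equal the minima found by
exhaustive enumeration in \cite[Table 1]{An26}.

Sections~\ref{s:graph} and~\ref{s:edges} prove Theorem~\ref{t:main}.
Section~\ref{s:count} recalls the edge count in a vertex-by-vertex form.
Section~\ref{s:left} isolates the computer results that are still needed, and
shows that the bounds $34$, $32$ and $31$ follow from only some of them.

\section{A graph in $\cR(5,4.5,29)$}\label{s:graph}
We construct a graph $\Gamma$ of order $29$ with no $K_5-e$ and no independent
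$5$-set. Its complement then proves Theorem~\ref{t:main}(1).

\subsection{The construction}
The vertex set is $X\cup W\cup\{28\}$, where $X=\{0,\dots,11\}$ and
$W=\{12,\dots,27\}$. The neighbourhood of $28$ is $X$. We split $W$ into eight
\emph{blocks}:
\begin{gather*}
P_1=\{12,19\},\quad P_2=\{14,17\},\quad P_3=\{13,16\},\quad P_4=\{15,18\},\\
Q_1=\{23,24\},\quad Q_2=\{21,27\},\quad Q_3=\{20,26\},\quad Q_4=\{22,25\}.
\end{gather*}
Each block is an edge. With indices modulo $4$, we join $P_i$ completely to
$P_{i+1}$ and to $Q_i$, and we join $Q_i$ completely to $Q_{i+2}$. The only other
edges in $W$ are $20$--$21$ and $26$--$27$, which match $Q_3$ to $Q_2$, and
$22$--$24$ and $23$--$25$, which match $Q_4$ to $Q_1$.

Table~\ref{t:graph} gives the remaining edges. In particular, each vertex of $X$
has exactly one neighbour in each block.

\begin{table}[ht]
\begin{center}
\begin{tabular}{r|l|cccc|cccc}
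$x$ & neighbours in $X$ & $P_1$&$P_2$&$P_3$&$P_4$&$Q_1$&$Q_2$&$Q_3$&$Q_4$\\
\hline\hline
0 & 8, 9, 10, 11 & 19&17&16&18&24&27&26&25\\
1 & 6, 8, 9, 11  & 12&14&13&15&23&21&26&25\\
2 & 5, 7, 8, 10  & 12&14&13&18&23&27&26&22\\
3 & 4, 5, 8, 9   & 12&17&16&15&23&27&20&22\\
4 & 3, 7, 10, 11 & 19&14&13&15&24&27&20&25\\
5 & 2, 3, 6, 11  & 19&14&16&18&23&21&26&22\\
6 & 1, 5, 7, 10  & 19&17&16&15&24&21&26&22\\
7 & 2, 4, 6, 9   & 19&17&13&18&23&27&20&25\\
8 & 0, 1, 2, 3   & 19&17&13&15&23&21&20&22\\
9 & 0, 1, 3, 7   & 12&14&16&18&24&27&20&22\\
10& 0, 2, 4, 6   & 12&14&16&15&24&21&20&25\\
11& 0, 1, 4, 5   & 12&17&13&18&24&21&26&25\\
\hline
\end{tabular}
\end{center}
\caption{The neighbours of $x\in X$, other than $28$}\label{t:graph}
\end{table}

Consider the permutations
\begin{align*}
\rho={}&(0\ 6\ 8\ 7)(1\ 2\ 9\ 10)(3\ 4\ 11\ 5)(12\ 14)(17\ 19)\\
       &(13\ 18\ 16\ 15)(20\ 25\ 26\ 22)(21\ 23\ 27\ 24),\\
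\tau={}&(0\ 1)(2\ 7)(4\ 5)(6\ 10)(8\ 9)(12\ 17)(14\ 19)\\
       &(13\ 18)(15\ 16)(20\ 22)(25\ 26)(21\ 24)(23\ 27).
\end{align*}
Both act on the block indices as $(1\ 2)(3\ 4)$, permute the four matching edges,
and permute the rows of Table~\ref{t:graph}. So both are automorphisms. The group
they generate has two orbits on $X$, namely $\{0,1,2,6,7,8,9,10\}$ and
$\{3,4,5,11\}$. The sets $\{8,9,10,11\}$ and $\{4,5,8,9\}$ of neighbours of $0$
and $3$ in $X$ are independent, so $X$ contains no triangle.

\begin{lemma}\label{l:W}
Every triangle in $W$ contains a block and has exactly one common neighbour in
$\Gamma$. Every independent subset of $W$ has at most three vertices.
\end{lemma}

\begin{proof}
Contracting the blocks gives two disjoint $4$-cycles, $P_1P_2P_3P_4$ and
$Q_1Q_3Q_2Q_4$, joined by a perfect matching. This graph has no triangle. Hence a
triangle in $W$ consists of a block $B$ and a vertex $w$ of a block $B'$ that is
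completely joined to $B$. No vertex outside $W$ is adjacent to both vertices of
$B$, and no third block has edges to both $B$ and $B'$. The only common neighbour
is therefore the other vertex of $B'$.

The sets $\bigcup P_i$ and $\bigcup Q_i$ are each a union of two cliques, so an
independent $4$-set in $W$ has two vertices in each. The first two lie in $P_i$
and $P_{i+2}$ for some $i$. This forces the other two into the clique
$Q_{i+1}\cup Q_{i+3}$, a contradiction.
\end{proof}

\subsection{There is no $K_5-e$}
A copy of $K_5-e$ is a triangle with two common neighbours. By Lemma~\ref{l:W}
the triangle is not contained in $W$. Since the neighbourhood of $28$ is $X$, the
triangle meets $X$, and by symmetry it contains some $v\in\{0,3\}$. The
neighbourhood $N(v)$ then contains two triangles with a common edge.

Let $T$ be a triangle in $N(v)$. As $X$ has no triangle, $T$ has at most one
vertex in $X$, and so $28\notin T$. Also $T\not\subset W$, since $N(v)$ contains
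no block. Thus $T$ consists of one vertex $x\in X$ and an edge in $W$.
Table~\ref{t:K4} lists all possibilities.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|l|l}
$v$ & $x$ & common neighbours in $W$ & edges among them\\ \hline\hline
0 & 8  & 17, 19             & 17--19\\
0 & 9  & 16, 18, 24, 27     & 16--18\\
0 & 10 & 16, 24, 25         & none\\
0 & 11 & 17, 18, 24, 25, 26 & 18--25, 24--26\\ \hline
3 & 4  & 15, 20, 27         & none\\
3 & 5  & 16, 22, 23         & none\\
3 & 8  & 15, 17, 20, 22, 23 & 15--22, 20--23\\
3 & 9  & 12, 16, 20, 22, 27 & 16--20, 22--27\\ \hline
\end{tabular}
\end{center}
\caption{The triangles in $N(0)$ and $N(3)$}\label{t:K4}
\end{table}

Each of $N(0)$ and $N(3)$ contains four triangles, and these four are pairwise
edge-disjoint. So $\Gamma$ contains no $K_5-e$.

\subsection{There is no independent $5$-set}
Let $I$ be an independent $5$-set. By Lemma~\ref{l:W} it has at most three
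vertices in $W$. It therefore cannot contain $28$, and it contains two
non-adjacent vertices of $X$.

If one of these is in the orbit of $0$, we may take the pair to be $\{0,x\}$ with
$1\leq x\leq7$. As $\rho\{7,0\}=\{0,6\}$, we may assume $x\leq 6$. Otherwise the
pair is $\{3,11\}$ or its image $\{4,5\}$ under $\rho$. This leaves seven pairs.

The other three vertices of $I$ form a triangle in the complement
$\overline\Gamma$, and they are non-adjacent in $\Gamma$ to both vertices of the
pair. For each pair, Table~\ref{t:indep} gives the subgraph of $\overline\Gamma$
induced on the common non-neighbours.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{l|l|p{6cm}}
pair & common non-neighbours & edges of $\overline\Gamma$ among them\\
\hline\hline
0, 1 & 2, 3, 4, 5, 7, 20, 22 &
 2--3, 2--4, 2--20, 3--7, 4--5, 4--22, 5--7, 5--20, 7--22, 20--22\\ \hline
0, 2 & 1, 3, 4, 6, 15, 20, 21 &
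 1--3, 1--4, 1--20, 3--6, 3--21, 4--6, 4--21, 6--20, 15--20, 15--21\\ \hline
0, 3 & 1, 2, 6, 7, 13, 14, 21 &
 1--2, 1--7, 2--6, 2--21, 6--13, 6--14, 7--14, 7--21, 13--21\\ \hline
0, 4 & 1, 2, 5, 6, 12, 21, 22, 23 &
 1--2, 1--5, 1--22, 2--6, 2--21, 5--12, 6--12, 6--23, 12--21, 12--22, 21--23,
 22--23\\ \hline
0, 5 & 1, 4, 7, 12, 13, 15, 20 &
 1--4, 1--7, 1--20, 4--12, 7--12, 7--15, 12--13, 12--20, 15--20\\ \hline
0, 6 & 2, 3, 4, 12, 13, 14, 20, 23 &
 2--3, 2--4, 2--20, 3--13, 3--14, 4--12, 4--23, 12--13, 12--20, 13--23, 14--20,
 14--23\\ \hline
3, 11 & 2, 6, 7, 10, 14, 19 &
 2--6, 2--19, 6--14, 7--10, 7--14, 10--19\\ \hline
\end{tabular}
\end{center}
\caption{Seven triangle-free graphs}\label{t:indep}
\end{table}

None of these seven graphs has a triangle, so $I$ does not exist. This proves
Theorem~\ref{t:main}(1).

\section{Edge bounds for $\cR(5,3.5)$ without a census}\label{s:edges}
The next proof bounds the sum of the degrees over a clique. The same device is
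applied to $K_4$ by Calvert, Schuster and Radziszowski \cite[Lemma 1]{CSR}.

\begin{lemma}\label{l:edges}
Let $G$ be a graph of order $m\leq15$ with no $K_4-e$ and no independent $5$-set.
Then the average degree of $G$ is at most $c=\max\{5,(m+3)/3\}$.
\end{lemma}

\begin{proof}
Let $t(u)$ be the number of triangles containing $u$. Since there is no $K_4-e$,
the edges in $N(u)$ form a matching of size $t(u)$. Hence $2t(u)\leq d(u)$, and
$N(u)$ contains an independent set of size $d(u)-t(u)$, which must be at most
$4$. So $t(u)\leq2$ when $d(u)\leq5$, and $t(u)\geq2$ when $d(u)\geq6$. As
$5\leq c\leq6$, every vertex satisfies
\[
 2\,(d(u)-c)\leq t(u)\,(d(u)-c).
\]
A vertex outside a triangle $T$ has at most one neighbour in $T$. The degrees of
the vertices of $T$ therefore add up to at most $6+(m-3)\leq3c$. Summing over
vertices on one side and over triangles on the other gives
\[
 2\sum_u (d(u)-c)\leq\sum_u t(u)(d(u)-c)=\sum_T\sum_{u\in T}(d(u)-c)\leq0.
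 \qedhere
\]
\end{proof}

For $m=11,\dots,15$ the lemma allows at most $27$, $30$, $34$, $39$, $45$ edges.
It applies to the complement of any graph in $\cR(5,3.5,m)$, and subtracting
these numbers from $\binom m2$ proves Theorem~\ref{t:main}(2).

\section{Some counting}\label{s:count}
Let $F$ be a graph of order $n$ and let $v$ be a vertex of degree $d$. As in
\cite{An26}, $F_v^+$ and $F_v^-$ are the subgraphs induced on the neighbours of
$v$ and on the other $n-1-d$ vertices different from $v$. Writing $e(\cdot)$ for
the number of edges, put
\[
 \varepsilon(v)=2e(F_v^+)-2e(F_v^-)+d(n-2d).
\]
The identity $\sum_v\varepsilon(v)=0$ is a form of Goodman's formula \cite{Go59};
see \cite{McRa97}. We need the following local version, for which we claim no
novelty.

\begin{lemma}\label{l:local}
For every vertex $v$,
\[
 \varepsilon(v)=\sum_{u\in F_v^+}(d(u)-d(v))-\sum_{u\in F_v^-}(d(u)-d(v)).
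\]
Consequently $\sum_v\varepsilon(v)=0$, and $\varepsilon$ vanishes identically if
$F$ is regular.
\end{lemma}

\begin{proof}
Suppose $k$ edges join $F_v^+$ to $F_v^-$. The degrees in $F$ add up to
$d+2e(F_v^+)+k$ over $F_v^+$ and to $2e(F_v^-)+k$ over $F_v^-$. So the right side
equals $d+2e(F_v^+)-2e(F_v^-)-d(2d-n+1)$, which is $\varepsilon(v)$. When we sum
over $v$, the terms for $(u,v)$ and $(v,u)$ cancel.
\end{proof}

\section{What is left to the computer}\label{s:left}
We use the published values $R(K_4,K_5-e)=19$ \cite{EHM88} and
$R(K_5,K_4-e)=16$ \cite{BH81}. They show that if $F\in\cR(5,4.5,n)$, then $F_v^+$
has at most $18$ vertices and $F_v^-$ has at most $15$.

The following four statements are results of Angeltveit's computations
\cite[Table 1 and Section 6]{An26}. We have neither proved them nor rerun the
computations, and they contain the whole difficulty of the upper bound.
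\begin{enumerate}
\item[(A)] Every graph in $\cR(4,4.5,18)$ has at most $77$ edges.
\item[(B)] No graph in $\cR(5,4.5,30)$ has a vertex of degree $14$ or $17$.
\item[(C)] No graph in $\cR(5,4.5,30)$ has a vertex $v$ of degree $16$ with
$\varepsilon(v)\geq0$.
\item[(D)] No graph in $\cR(5,4.5,30)$ has a vertex $v$ of degree $15$ with
$\varepsilon(v)\geq0$.
\end{enumerate}
Statement (A) comes from the enumeration alone. In the main proof of \cite{An26},
(B) needs gluing but no SAT solver, while (C) and (D) need both. They involve
about $87$ million and about one billion pairs of graphs respectively.

\begin{proposition}\label{p:partial}
\begin{enumerate}
\item Statement \textup{(A)} implies $R(5,4.5)\leq34$.
\item Statement \textup{(B)} implies $R(5,4.5)\leq32$.
\item Statements \textup{(B)} and \textup{(C)} imply $R(5,4.5)\leq31$.
\item All four statements together imply $R(5,4.5)\leq30$.
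\end{enumerate}
\end{proposition}

\begin{proof}
(1) A graph $F\in\cR(5,4.5,34)$ is $18$-regular, so $\varepsilon(v)=0$ by
Lemma~\ref{l:local}. Theorem~\ref{t:main}(2) gives
$e(F_v^+)=e(F_v^-)+18\geq78$, contrary to (A).

(2) Let $F\in\cR(5,4.5,n)$ with $n\geq31$, and let $v$ have $d$ neighbours and
$m=n-1-d$ non-neighbours. If $d\geq17$, then $m\geq12$ because $d\leq18$. Keeping
$v$, $17$ neighbours and $12$ non-neighbours contradicts (B). If $m=15$, then
$d\geq15$. Keeping $v$, $14$ neighbours and $15$ non-neighbours also contradicts
(B). Hence $d\leq16$ and $m\leq14$ for every $v$. So $n=31$ and $F$ is
$16$-regular.

(3) For this $F$ and any vertex $v$, Lemma~\ref{l:local} gives
$e(F_v^+)=e(F_v^-)+8$. The graph $F_v^-$ has $14$ vertices and at least $52$
edges, so some vertex $w$ has degree $k\geq8$ in $F_v^-$. In
$F-w\in\cR(5,4.5,30)$, the vertex $v$ has degree $16$ and
$\varepsilon(v)=16+2k-32\geq0$. This contradicts (C).

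(4) This is the deduction made in \cite{An26}. A graph $F\in\cR(5,4.5,30)$ has a
vertex $v$ with $\varepsilon(v)\geq0$, and $14\leq d(v)\leq18$. Statements (B),
(C) and (D) force $d(v)=18$. Then $e(F_v^+)\geq e(F_v^-)+54\geq82$, contrary to
(A).
\end{proof}

\section{Concluding remarks}
Theorem~\ref{t:main}(1) and Proposition~\ref{p:partial}(4) give
Theorem~\ref{t:known}, but only by assuming (A)--(D), so this is not an
independent proof. The count in Section~\ref{s:count} cannot remove (C) or (D) by
itself. A $15$-regular or $16$-regular graph of order $30$ has $\varepsilon=0$
everywhere, and the enumeration in \cite{An26} contains many pairs of graphs with
the corresponding numbers of edges. A simpler proof of the full theorem would
have to exclude these two regular cases, and we do not know how to do that by
hand.

\end{document}
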